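# Reconstruction of the Kerr response with excitation factors before the start time of ringdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasinormal-mode (QNM) series for the response of a black hole to an impulse converges only after a start time, and the earlier signal is usually assigned to separate contributions. We prove that the QNMs, their excitation factors and the usual branch cut reconstruct the exact response of any subextremal Kerr black hole at every time after the direct wavefront has passed. The terms only need to be multiplied by explicit summation weights that tend to one. We show (i) that one sequence of weights works for all spins, multipoles and source positions; (ii) that the error falls faster than any power of the cutoff, including during the prompt response; and (iii) that for a nonrotating hole Euler weights alone give an exponentially small error.

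## I. Introduction

The late radiation of a disturbed black hole (BH) is dominated by damped oscillations, the quasinormal modes (QNMs). Their amplitudes are set by the excitation factors, which are residues of the Green's function, and a branch cut adds a tail [1,2]. Oshita and Cardoso [3] showed numerically that about twenty prograde and five retrograde overtones reproduce the Kerr waveform of a distant impulse, with a mismatch of order $10^{-3}$. The agreement begins at a spin-dependent start time, before which their sum diverges.

This time is now understood geometrically. In Schwarzschild it is set by a singularity at complex time [4]. For Kerr, Oshita related it to Stokes geometry [5]. Arnaudo and Withers [6] and Ciattaglia, Kuntz and Barausse [7] then obtained convergence thresholds for the pole sum at a fixed spheroidal label. For a source at $r_s$ and an observer at $r_o$, their oblate family of modes requires

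$$t>|r_*(r_o)-x_b|+|r_*(r_s)-x_b|,\qquad x_b=\operatorname{Re}r_*(ia), \tag{1}$$

and the prolate family obeys a similar condition. At earlier times, existing treatments split the Green's function and use additional singularities of the pieces, namely Matsubara poles or further cuts [8–11].

Two questions remain. First, Eq. (1) rests on asymptotics supported by numerical residues, and it does not identify the limit of the sum with the response. That identification requires control of the large arcs and of the spheroidal branch points, which cancel only between different labels [12]. Late-time completeness has been proved for the Pöschl–Teller potential [13], but we know of no such proof for Kerr. Second, one may ask whether the same excitation factors also give the signal before the threshold.

Here we construct a weighted QNM expansion and prove that it converges to the exact response for all

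$$t>t_0\equiv r_*(r_o)-r_*(r_s),\qquad r_+<r_s<r_o<\infty. \tag{2}$$

For $r_*(r_s)>x_b$, this is earlier than Eq. (1) by $2[r_*(r_s)-x_b]$, the whole round trip between the source and the bounce radius. The starting point is the observation of Refs. [4,6] that the obstruction lies at complex time. The weights combine Euler–Knopp summation [14] with a variant of Lidskii's summation of non-self-adjoint expansions [15]. The new work lies in the estimates that justify these methods in Kerr.

Section II states the result. Sections III and IV bound the angular and radial Green's functions. Section V proves the expansion at late times, Sec. VI carries it back to $t_0$, and Sec. VII concludes. We use geometric units with $M=1$. The letter $C$ denotes constants that may depend on the fixed parameters, but not on the frequency or the cutoffs.

## II. Excitation factors and the reconstruction problem

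Fix $0\le a<1$, an integer spin weight $s$ and an azimuthal number $m$. Gravitational waves have $s=-2$. With $x=\cos\theta$ and $c=a\omega$, the angular Teukolsky operator is

$$\mathsf A(c)=\mathsf A_0-c^2x^2+2scx,\qquad \mathsf A_0Y_L=(L-s)(L+s+1)Y_L. \tag{3}$$

The $Y_L(x)$, with $L\ge\max(|s|,|m|)$, are the real normalized spin-weighted spherical harmonics. The radial equation is

$$\Delta^{-s}(\Delta^{s+1}R')'+\left[\frac{K^2-is\Delta'K}{\Delta}+4is\omega r-\lambda\right]R=0. \tag{4}$$

Here $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$, $K=(r^2+a^2)\omega-am$ and $\lambda=A+c^2-2mc$, where $A$ is the separation constant. The tortoise coordinate obeys $dr_*/dr=(r^2+a^2)/\Delta$.

Let $R_{\rm in}$ be ingoing at the horizon. At infinity, let $R_{\rm up}\sim r^{-2s-1}e^{i\omega r_*}$ and $R_{\rm in}\sim A_{\rm in}r^{-1}e^{-i\omega r_*}+A_{\rm out}R_{\rm up}$. The cut of $R_{\rm up}$ lies on the negative imaginary $\omega$ axis. For fixed $\ell,\ell'$, the radial and angular Green's functions are

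$$g(\omega,A)=-\frac{R_{\rm in}(r_s)R_{\rm up}(r_o)}{W},\qquad \rho(A,c)=\langle Y_{\ell'},(A-\mathsf A(c))^{-1}Y_\ell\rangle, \tag{5}$$

where $W=\Delta^{s+1}(R_{\rm in}R_{\rm up}'-R_{\rm in}'R_{\rm up})=2i\omega A_{\rm in}$. At a simple eigenvalue $A_L(c)$ with eigenfunction $S_L$, the residue of $\rho$ is the spheroidal overlap

$$\mu_L=\frac{\int Y_{\ell'}S_L\,dx\int S_LY_\ell\,dx}{\int S_L^2\,dx}.$$

For a weight $w(\omega,A)$, define

$$F_{<N}[w](\omega)=\sum_{L<N}\operatorname*{Res}_{A=A_L}(wg\rho),\qquad F_L[w]=F_{<L+1}[w]-F_{<L}[w], \tag{6}$$

counting coincident eigenvalues once. We omit $[w]$ when $w=1$. Individual labels can be exchanged at spheroidal branch points. We will see that the *set* with $L<N$ is unambiguous for large $N$ and $|\omega|\le0.8N$.

Consider the retarded Teukolsky field with source proportional to $\delta(t)\delta(r-r_s)Y_\ell e^{im\phi}$. Its $Y_{\ell'}$ component at $r_o$ is the distribution

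$$h(t)=\frac1{2\pi}\int_{\operatorname{Im}\omega=\sigma}F(\omega)e^{-i\omega t}d\omega,\qquad F=\lim_{N\to\infty}F_{<N}, \tag{7}$$

with $\sigma$ large (Sec. IV A).

We approximate $h$ by keeping the QNMs, prograde and retrograde, with $L<N$ and $|\omega_{Ln}|<\hat\Omega_N$:

$$\begin{aligned}h_N[w](t)={}&\sum_{L,n}w(\omega_{Ln},A_{Ln})\,\mu_{Ln}E_{Ln}\,R_{\rm up}(r_s)R_{\rm up}(r_o)\,e^{-i\omega_{Ln}t}\\&+\frac1{2\pi}\int_{\mathcal H}F_{<N}[w]\,e^{-i\omega t}d\omega.\end{aligned} \tag{8}$$

Here $E_{Ln}=A_{\rm out}/(2\omega\,dA_{\rm in}/d\omega)$ is the excitation factor, and every factor in the sum is evaluated at the mode. Each term is $-i$ times a residue in $\omega$. At a degenerate mode it means that residue, taken for the group of eigenvalues that meet there.

The contour $\mathcal H$ is an arbitrarily thin keyhole around the cut. It runs from $-i\hat\Omega_N$ up the left side, around the origin and back down the right side. Any pole it encloses is omitted from the sum, which is finite.

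Our weights are

$$w_N(\omega,A)=\mathcal E(\omega)\,Q(\omega,A), \tag{9}$$

$$\mathcal E=q^{i\omega d}\sum_{j<k}\frac{(i\omega d)_j}{j!}(1-q)^j,\qquad Q=e^{-Z}\sum_{j<k}\frac{Z^j}{j!},\qquad Z=\left(1+\frac{A-\omega^2}{k^2}\right)^{1.03}.$$

The symbol $(\cdot)_j$ is the rising factorial, the power is the principal one, and

$$k=\lceil N^{1/40}\rceil,\qquad q=k^{-1/2},\qquad d=(\log k)^{-1/2}. \tag{10}$$

**Theorem.** *There are cutoffs $\hat\Omega_N\in[0.75N,0.76N]$ such that, for any $t_0<t_1<t_2$ and all large $N$,*

$$\sup_{t_1\le t\le t_2}\big|h(t)-h_N[w_N](t)\big|\le C\exp\left(-\tfrac13N^{1/80}\right). \tag{11}$$

*For $a=0$ one may instead take $w_N=\mathcal E$ with $k=N$ and suitably small fixed $d$ and $q$. The error is then at most $Ce^{-qN/2}$.*

The range $t>t_0$ is almost the whole support of $h$. Causal curves obey

$$\left|\frac{dt}{dr}\right|\ge\frac{\sqrt{(r^2+a^2)^2-a^2\Delta}}{\Delta}\ge\frac{dr_*}{dr}-\frac{a^2}{2r^2},$$

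so $h=0$ for $t<t_0-a^2/(2r_s)$. Only the short interval in which the direct front crosses the observer's sphere is left out.

## III. Angular mode dependence of the spheroidal overlaps

We show that there is an $L_0>\ell,\ell'$ such that two statements hold for $L\ge L_0$ and $|c|\le0.8L$.

(a) A Jordan curve $\mathcal C_L(c)$, continuous in $c$ and of length $O(L^2)$, encloses exactly the eigenvalues that issue from the labels below $L$. On it,

$$|\rho|\le C,\qquad |A+c^2/2|\le1.031L^2. \tag{12}$$

(b) The eigenvalue $A_L(c)$ is simple, $A_L$ and $\mu_L$ are holomorphic, and

$$|A_L+c^2/2-L^2|\le0.04L^2,\qquad |\mu_L|\le CL^2\left(\frac{|c|}{0.8L}\right)^{2L-\ell-\ell'}. \tag{13}$$

Analyticity discs of this order are known for regular Sturm–Liouville problems [16]. We need explicit constants and the bound on $\rho$.

Set $f=\sqrt{\sin\theta}\,S$ and $\nu^2=A+c^2/2$. The angular equation becomes $-f''+Uf=p^2f$, with

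$$U=\frac{(m+s\cos\theta)^2-\frac14}{\sin^2\theta}-s-\frac14,\qquad p^2=\nu^2+\frac{c^2}{2}\cos2\theta-2sc\cos\theta.$$

Suppose that $|\nu|$ is large and $|c|^2\le\frac23|\nu|^2$. Then $p/\nu=\sqrt{1+\kappa\cos2\theta}+O(1/|\nu|)$ with $|\kappa|\le1/3$. Define

$$I=\frac1\pi\int_0^\pi p\,d\theta,\qquad \vartheta(\theta)=\frac1I\int_0^\theta p\,d\theta'.$$

The binomial series gives $|\sqrt{1+y}-1|\le1-\sqrt{1-|y|}$ for $|y|<1$, and $|\sqrt{1+y}-1-y/2|\le0.152|y|^2$ for $|y|\le1/3$. Using $|\cos2\theta|\le\cosh1$ for $|\operatorname{Im}\theta|\le1/2$, we find

$$|I/\nu-1|\le0.01,\qquad |\vartheta'-1|\le\begin{cases}1/5,&\theta\text{ real},\\1/3,&|\operatorname{Im}\theta|\le1/2.\end{cases}$$

Since $\vartheta=\theta$ at multiples of $\pi$, we have $|\vartheta-\theta|\le\pi/10$ on the real axis. For real $\vartheta_0$, the map $\theta\mapsto\vartheta_0+\theta-\vartheta(\theta)$ is then a contraction of the disc $|\theta-\vartheta_0|\le1/2$, because $\pi/10+1/6<1/2$. Hence the inverse $\theta(\vartheta)$ is holomorphic in a fixed neighborhood of $[0,\pi]$, with uniformly bounded derivatives. As $\operatorname{Re}\theta_\vartheta>0$, it maps $[0,\pi]$ to a path that can be deformed to the real segment without meeting a singularity.

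The Liouville substitution $f=\theta_\vartheta^{1/2}\tilde f$ gives

$$[-\partial_\vartheta^2+U(\vartheta)+U_1(\vartheta)]\tilde f=I^2\tilde f,\qquad U_1=U(\theta)\theta_\vartheta^2-U(\vartheta)-\tfrac12\{\theta,\vartheta\}, \tag{14}$$

where the braces denote the Schwarzian derivative. The map is odd about both endpoints, so the poles in $U_1$ cancel and $|U_1|\le C$. Regular solutions go to regular solutions. Thus Eq. (14) is a uniformly bounded perturbation of the self-adjoint problem for $\mathsf A_0$. If $A$ is an eigenvalue, $I^2$ must lie within $O(1)$ of some $(L+\frac12)^2$.

When $|I|=L$, the resolvent of Eq. (14) therefore has norm $O(1/L)$. The harmonics and $(A-\mathsf A)^{-1}Y_\ell$ are entire functions of $x$ times the regular endpoint factors. We can thus move the integral defining $\rho$ to the complex path. It becomes a matrix element of that resolvent between bounded functions $\theta_\vartheta^{3/2}\sqrt{\sin\theta}\,Y$, so $|\rho|\le C$.

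Now prescribe a large $I$ with $|c|\le0.8|I|$. The disc $|\nu-I|\le0.015|I|$ lies in the allowed range, since $0.64/0.985^2<2/3$. Rouché's theorem gives a unique $\nu$ in this disc that produces the prescribed $I$. Hence $A=\nu^2-c^2/2$ is holomorphic in $(I^2,c)$, and $|\nu^2-I^2|\le0.031|I|^2$. The map $I^2\mapsto A$ is injective because $\nu^2$ determines $I^2$. Its derivative is bounded because the inequalities hold with fixed margins.

Let $\mathcal C_L$ be the image of $|I^2|=L^2$. No eigenvalue crosses it as $c$ moves away from zero, which proves (a). Exactly one eigenvalue lies between $\mathcal C_L$ and $\mathcal C_{L+1}$, and it has $I^2=L^2+O(L)$. This gives simplicity, holomorphy and the first bound in Eq. (13).

Integrating $\rho$ over the two curves gives $|\mu_L|\le CL^2$. In perturbation theory about $c=0$, each power of $c$ changes the spherical label by at most one. A term contributes to $\mu_L$ only if it passes through the label $L$. Thus $\mu_L=O(c^{2L-\ell-\ell'})$, and the Schwarz lemma completes (b).

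We also need a smaller contour. The numerical range of $\mathsf A(c)$ lies in the convex set

$$\{\Lambda-c^2y+e:\ \Lambda\ge0,\ 0\le y\le1,\ |e|\le2|sc|\}. \tag{15}$$

Let $\mathcal D_L$ be the part of the closed interior of $\mathcal C_L$ within unit distance of this set. It contains all the eigenvalues enclosed by $\mathcal C_L$, and its boundary has length $O(L^2)$. On that boundary $|\rho|\le C$, because a resolvent is bounded by the inverse distance to the numerical range. For any $\Phi$ holomorphic on $\mathcal D_L$, it follows that

$$\Big|\sum_{L'<L}\operatorname*{Res}_{A=A_{L'}}(\Phi\rho)\Big|\le CL^2\sup_{\mathcal D_L}|\Phi|. \tag{16}$$

## IV. Bounding the Green's function at complex frequencies

Set $\psi=46.5^\circ$. We call $|\arg(\pm\omega)|\le\psi$ the *side sectors*. The closed sector between them in the lower half plane is the *central sector*.

### A. The upper half plane

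Write $X=\Delta^{s/2}(r^2+a^2)^{1/2}R$ and leave the angle unseparated. Up to a constant factor in the source, the equation is

$$-\partial_{r_*}^2X+\big[v\mathsf A_0-\omega^2(1-a^2v\sin^2\theta)+O(|\omega|)\big]X=\delta(r_*-r_*(r_s))\,Y,$$

where $v=\Delta/(r^2+a^2)^2$ and $a^2v\le1/2$. The remainder is a multiplication operator, bounded uniformly in $r$ and $\theta$.

Pair the left side with $\omega X$ and take minus the imaginary part. The result is at least

$$\operatorname{Im}\omega\left(\|\partial_{r_*}X\|^2+\langle X,v\mathsf A_0X\rangle+\tfrac12|\omega|^2\|X\|^2\right)-C|\omega|^2\|X\|^2.$$

For $\operatorname{Im}\omega\ge\sigma$ with $\sigma$ large, this is coercive and exceeds $|\omega|\sup_r\|X(r)\|^2$. The Lax–Milgram lemma gives a unique solution, holomorphic in $\omega$, with $\sup_r\|X(r)\|\le\|Y\|$. Its inverse Laplace transform vanishes for $t<0$ and is the retarded field.

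By uniqueness, the solution operator acts as $g(\omega,\mathsf A)$ on each generalized eigenspace, and $W\neq0$ there. For fixed $c$, the curve $\mathcal C_N$ is within $O(1)$ of $|A|=N^2$. The resolvent identity then shows that its spectral projector differs from that of $\mathsf A_0$ by $O(1/N)$, so it tends strongly to the identity. This justifies Eq. (7) and gives

$$|F(\omega)|\le C,\qquad |g(\omega,A_L)|\le C\qquad(\operatorname{Im}\omega\ge\sigma), \tag{17}$$

uniformly in $L$ and for radii in compact sets.

### B. The side sectors

We claim that for large $|\omega|$ in the side sectors, $g$ is holomorphic and

$$|g|\le e^{C|\omega|}\qquad\text{whenever }|\lambda|\le2.4|\omega|^2. \tag{18}$$

The symmetry $(\omega,m,\lambda)\to(-\bar\omega,-m,\bar\lambda)$ lets us take $|\arg\omega|\le\psi$. We construct a progressive path, in the sense of Ref. [17], from the horizon to infinity.

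Let

$$b=\frac{\lambda}{\omega^2},\quad P=(r^2+a^2)^2-b\Delta,\quad \chi=\frac{r-r_+}{r-r_-},\quad \beta=\sqrt{3-a^2},\quad r_0=1+\beta.$$

We first prove that

$$\begin{aligned}|\arg P|&\le86.1^\circ&&\text{on the disc }|\chi|\le\chi(r_0),\\ |\arg(P/\Delta^2)|&\le86.1^\circ&&\text{on the half line }r=r_0+iy,\ y\ge0.\end{aligned} \tag{19}$$

It is enough to write each quantity as $V^2+e$ with

$$\operatorname{Re}V\ge1,\qquad|\operatorname{Im}V|\le\tfrac34\operatorname{Re}V,\qquad|e|\le\tfrac13(\operatorname{Re}V)^2. \tag{20}$$

Its argument is then at most $2\arctan\frac34+\arcsin\frac{16}{75}<86.1^\circ$ in modulus. By the maximum principle, only the boundary of the disc needs checking. Equation (20) also implies $|P|\ge C^{-1}(1+|r|)^4$ on both sets.

*The circle.* Its center is $r_c=1+\beta-1/\beta\le2.155$ and its radius is $1/\beta$. Take $V=r^2+a^2$ and $e=-b\Delta$. Writing $r=x+iy$ in this paragraph, the equation of the circle gives

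$$V=2x\left(x-r_c+\frac{r_c}{x}+iy\right),\qquad|\Delta|=\frac{2(x-1)}\beta.$$

We have $r_c/x\ge2-x/r_c$ and $0<1-1/r_c\le r_c/4\le\beta/3$. Therefore

$$x-r_c+\frac{r_c}x\ge1-\frac\beta3|x-r_c|\ge\frac43|y|,$$

where the last step uses the Cauchy–Schwarz inequality and $\beta^2+16\le9\beta^2$. With $u=x-1>0$,

$$\operatorname{Re}V=2[1+(2-r_c)u+u^2]\ge1.84(1+u^2).$$

Since $u/(1+u^2)^2\le0.325$, we get $|e|/(\operatorname{Re}V)^2\le2.4\sqrt2\,(0.325)/1.84^2<1/3$.

*The half line.* Take $V=(r^2+a^2)/\Delta$ and $e=-b/\Delta$. Here $\Delta=2-y^2+2i\beta y$, and

$$|\Delta|^2\operatorname{Re}V=|\Delta|^2+4(1+\beta)+2(\beta-1)y^2,\qquad|\Delta|^2|\operatorname{Im}V|=2y^3+4(\beta^2+\beta-1)y.$$

Thus $\operatorname{Re}V\ge1+9/|\Delta|^2$. This gives $|\Delta|(\operatorname{Re}V)^2\ge|\Delta|+18/|\Delta|>7.2$, which is the required bound on $e$. Next,

$$|\Delta|^2(3\operatorname{Re}V-4|\operatorname{Im}V|)=3y^2(y-\tfrac43)^2+\alpha_2y^2-2\alpha_1y+\alpha_0,$$

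with $\alpha_2=12\beta^2+6\beta-\frac{70}3$, $\alpha_1=8(\beta^2+\beta-1)$ and $\alpha_0=12\beta+24$. The quadratic is positive because, for $2\le\beta^2\le3$,

$$\frac{\alpha_0\alpha_2-\alpha_1^2}8=8(\beta^2-2)(3-\beta^2)+13\beta^2-30+\beta(2\beta^2-1)\ge3\sqrt2-4>0.$$

This proves Eq. (19).

Our path is the spiral $\chi=\chi(r_0)\exp(\tau e^{i\,89.9^\circ})$, $-\infty<\tau\le0$, followed by the half line. Define

$$d\xi=-i\omega\frac{\sqrt P}{\Delta}dr,\qquad\zeta=\frac1R\frac{dR}{d\xi}.$$

Since $dr/\Delta=d\log\chi/(r_+-r_-)$, Eq. (19) gives $|\arg d\xi|\le89.7^\circ$ along the whole path. Equation (4) becomes

$$\frac{d\zeta}{d\xi}=1-\zeta^2+O(|\omega|^{-1})(1+|\zeta|), \tag{21}$$

uniformly on the path. While $\epsilon=|\zeta-1|\le1$, it follows that

$$\frac{d\epsilon}{|d\xi|}\le-2\epsilon\cos89.7^\circ+\epsilon^2+\frac C{|\omega|}.$$

A bound $\epsilon=O(1/|\omega|)$ therefore persists along the path. It holds for $R_{\rm in}$ at the horizon, so $\zeta_{\rm in}(r_0)=1+O(1/|\omega|)$. The same argument, run backward from infinity, gives $\zeta_{\rm up}(r_0)=-1+O(1/|\omega|)$. Neither solution vanishes at $r_0$, and

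$$|W|\ge C^{-1}|\omega R_{\rm in}(r_0)R_{\rm up}(r_0)|.$$

By Gronwall's inequality on the real axis, $R_{\rm in}(r_s)/R_{\rm in}(r_0)$ and $R_{\rm up}(r_o)/R_{\rm up}(r_0)$ are bounded by $e^{C|\omega|}$. This proves Eq. (18).

By Eq. (12), the condition on $\lambda$ holds throughout the interior of $\mathcal C_L$ when $0.74L\le|\omega|\le0.76L$ and $L$ is large. Indeed, $1.031/0.74^2+1/2<2.4$. Equation (16) now shows that $F_{<L}$ has no poles there, and

$$|F_{<L}|\le e^{CL}\qquad(\text{side sectors},\ 0.74L\le|\omega|\le0.76L). \tag{22}$$

### C. Large arcs

The central sector contains the highly damped modes. Without locating them, we show that some $\hat\Omega_N\in[0.75N,0.76N]$ satisfies

$$|F_{<N}[w]|\le e^{CN^2}\sup_{\mathcal D_N}|w|\qquad\text{on }|\omega|=\hat\Omega_N, \tag{23}$$

for every $w$ holomorphic on $\mathcal D_N$.

Work in the domain $N/4<|\omega|<0.8N$, $-\pi<\arg\omega<2\pi$, which extends past both sides of the cut. Let $|A|\le2N^2$. Since $g$ does not depend on how the solutions are normalized, we choose convenient holomorphic normalizations.

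For $R_{\rm up}$, the ray $\omega r\in i\mathbb R_+$ is progressive beyond a large fixed radius $r_1$, and Eq. (21) gives $\zeta_{\rm up}=-1+O(1/N)$ on it. We may therefore set $R_{\rm up}=1$ at $r=ir_1N/\omega$. Gronwall's inequality, along a circular arc and the real axis, gives $e^{-CN}\le|R_{\rm up}|+|R_{\rm up}'|\le e^{CN}$ on compact exterior intervals.

For $R_{\rm in}$, use the Frobenius series at $r_+$ with $a_0=1$. The exponent difference is $\gamma=-s-2iK(r_+)/(r_+-r_-)=O(N)$. The recurrence gives

$$|a_n|\le m_n\sum_{j\ge1}C^j|a_{n-j}|,\qquad m_n=\max\left(1,\frac{n+N^2}{n|n+\gamma|}\right),$$

so $|a_n|\le(2C)^n\prod_jm_j$. For suitable constants, $m_j=1$ when $j\ge C_1N$, and $m_j\le(C_2N)^2/(j|j+\gamma|)$ otherwise.

Multiply the series by $\prod_{j<C_1N}[(j+\gamma)/(C_2N)]$. This removes its poles and bounds its coefficients by $(2C)^ne^{C_2N}$. Gronwall's inequality then gives $|R_{\rm in}|+|R_{\rm in}'|\le e^{CN}$ on compact exterior intervals. Hence $|W|\le e^{CN}$.

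At $\omega=iN/2$ we have $\operatorname{Re}\gamma\ge N/C$, so the new leading coefficient is at least $e^{-CN}$ in modulus. The maximum principle on a small fixed circle about $r_+$, followed by Gronwall's inequality, gives $|R_{\rm in}|+|R_{\rm in}'|\ge e^{-CN}$. Equation (4) bounds $\sup|R'|$ by $CN^2\sup|R|$ on a unit interval. Thus $|R_{\rm in}|\ge e^{-CN}$ somewhere in $[3,4]$, and $|R_{\rm up}|\ge e^{-CN}$ somewhere in $[5,6]$. Applying Eq. (17) to these two radii yields $|W(iN/2,A_L)|\ge e^{-CN}$ for all $L<N$.

Now form the product, with multiplicities,

$$D(\omega)=\prod_{L<N}W(\omega,A_L(a\omega)).$$

It is symmetric in the eigenvalues enclosed by $\mathcal C_N$, so it is holomorphic. It satisfies $|D|\le e^{CN^2}$ and $|D(iN/2)|\ge e^{-CN^2}$.

We use Cartan's minimum-modulus theorem [18] in the following form. Let $f$ be holomorphic on a fixed simply connected domain, with $|f|\le e^B$ everywhere and $|f|\ge e^{-B}$ at a fixed point. Then $|f|\ge e^{-CB}$ on any fixed compact subset, outside discs of any prescribed total diameter. The constant $C$ is independent of $f$ and $B$. Applied in the variable $\log(\omega/N)$, this gives a radius $\hat\Omega_N$ on which $|D|\ge e^{-CN^2}$ for $-\pi/2\le\arg\omega\le3\pi/2$.

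Finally, set

$$J(A)=\frac{D-\prod_{L<N}[W(A_L)-W(A)]}{W(A)}.$$

This is a polynomial in $W(A)$, and $|J|\le e^{CN^2}$. The difference $1/W-J/D$ vanishes at each $A_L$ to at least its algebraic multiplicity, which bounds the order of the pole of $\rho$. We may therefore replace $1/W$ by $J/D$ in Eq. (6), and Eq. (16) gives Eq. (23). Used locally, the same replacement shows that $F_{<N}$ is meromorphic in the cut disc $|\omega|<0.8N$, with no spheroidal branch points.

## V. Summing the QNMs at late times

We deform the contour differently for each angular mode. Let $\Omega_L=0.75L$, and enlarge $L_0$ if necessary. Let $\Gamma_L$ be the clockwise boundary of $\{|\omega|\le\Omega_L,\ \operatorname{Im}\omega\le\sigma\}$ with its arc in the central sector removed. It consists of a horizontal chord and two side arcs. Let $\tau_L$ be the two radial segments that extend $\Gamma_L$ to the endpoints of $\Gamma_{L+1}$.

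On $\operatorname{Im}\omega=\sigma$ with $|\omega|\le0.76L$, Eqs. (13) and (17) show that $F-F_{<L}$ is exponentially small in $L$. Both $F_{<L}$ and $g(\omega,A_L)$ are therefore bounded there. In the side sectors with $0.745L\le|\omega|\le0.755L$, both are holomorphic and bounded by $e^{CL}$.

Consider the part of such an annular sector below the chord. Seen from a point of $\Gamma_L$, its edges other than the chord have harmonic measure at most $C(\sigma-\operatorname{Im}\omega)/L$. The two-constants theorem gives

$$|F_{<L}|+|g(\omega,A_L)|\le Ce^{C(\sigma-\operatorname{Im}\omega)}\qquad\text{on }\Gamma_L. \tag{24}$$

Take $T$ large. Testing $e^{-i\omega t}$ against a smooth function with compact support in $t>T$ gives a factor $O(|\omega|^{-2}e^{-T(\sigma-\operatorname{Im}\omega)})$. The side arcs then drop out as $L\to\infty$, so $\int_{\Gamma_L}F_{<L}e^{-i\omega t}d\omega\to2\pi h$ as a distribution on $t>T$.

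By Eq. (22), $F_{<L+1}$ has no poles between the side arcs of $\Gamma_L$ and $\Gamma_{L+1}$. Taking successive differences, we obtain

$$2\pi h(t)=\int_{\Gamma_{L_0}}F_{<L_0}e^{-i\omega t}d\omega+\sum_{L\ge L_0}\left[\int_{\Gamma_L}F_Le^{-i\omega t}d\omega+\int_{\tau_L}F_{<L+1}e^{-i\omega t}d\omega\right]. \tag{25}$$

In the half strip $\operatorname{Re}t\ge T$, $|\operatorname{Im}t|\le0.1$, the $L$th bracket is bounded by

$$Ce^{\sigma\operatorname{Re}t}e^{-L/20}. \tag{26}$$

On $\Gamma_L$ this follows from Eq. (24) and $|\mu_L|\le CL^2(15/16)^{2L}$, since $2\log\frac{16}{15}-0.075>\frac1{20}$. On $\tau_L$ it follows from Eq. (22) and $\operatorname{Im}\omega\le-L/2$, once $T$ is large. In particular, $h$ is holomorphic in the half strip and is $O(e^{\sigma\operatorname{Re}t})$ there.

We now insert the weight $Q$. It is needed on three kinds of sets.

1. For $A=A_L$ and $|\omega|\le\Omega_L$, Eq. (13) gives $|A-\omega^2-L^2|\le0.89L^2$. Hence $|\arg(A-\omega^2)|<63^\circ$.
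2. For large $\omega$ in the central sector, $|\arg(-\omega^2)|\le87^\circ$. If $A\in\mathcal D_L$, Eq. (15) gives $|\arg(A-\omega^2)|\le87.2^\circ$ and $|A-\omega^2|\ge|\omega|^2/2$.
3. On the bounded set belonging to the first term of Eq. (25), $Z\to1$ uniformly as $k\to\infty$.

In all three cases $Z$ is holomorphic and $|\arg Z|<89.9^\circ$. Since $1-Q=\int_0^Zy^{k-1}e^{-y}dy/(k-1)!$, we have $|1-Q|\le|Z|^k/k!$.

Inserting $Q$ in the terms with $L<N$ therefore changes Eq. (25) by at most

$$\frac{Ce^{\sigma\operatorname{Re}t}}{k!}\sum_Le^{-L/20}\left(1+\frac{CL^2}{k^2}\right)^{1.03k}\le e^{\sigma\operatorname{Re}t}\frac{C^k}{k!}.$$

Here Eq. (16) is used on $\tau_L$. The last step holds because $e^{-y/40}(1+Cy^2)^{1.03}$ is bounded in $y=L/k$.

Next, drop the terms with $L\ge N$, and extend the last radial segments from $\Omega_N$ to $\hat\Omega_N$. By Eqs. (22) and (26), both changes obey the same bound.

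Close the contour by integrating $F_{<N}[Q]$ across the central sector at radius $\hat\Omega_N$. On this arc,

$$\operatorname{Re}Z\ge C^{-1}(N/k)^{2.06}\ge C^{-1}N^{2.008},\qquad|Q|\le k|Z|^ke^{-\operatorname{Re}Z}.$$

This decay overcomes the factor $e^{CN^2}$ in Eq. (23), so the arc also obeys the bound.

It remains to identify the resulting expression. Insert arcs across the central sector at each radius $\Omega_L$, indented around poles if necessary. Their contributions cancel because $F_{<L+1}[Q]=F_{<L}[Q]+F_L[Q]$. They divide the expression into clockwise loops:

- $F_{<L_0}[Q]$ and each $F_L[Q]$ are integrated around their truncated discs;
- each $F_{<L+1}[Q]$ is integrated around the cell of the central sector between consecutive radii.

By Eqs. (17) and (22), these loops enclose every QNM in Eq. (8) exactly once. They also cover the cut once for each label. The residue theorem identifies the expression with $2\pi h_N[Q]$. We have proved

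$$|h(t)-h_N[Q](t)|\le e^{\sigma\operatorname{Re}t}\frac{C^k}{k!}\qquad(\operatorname{Re}t\ge T,\ |\operatorname{Im}t|\le0.1). \tag{27}$$

## VI. Removing the start time

### A. Analyticity behind the direct front

We show that $h$ is real analytic for $t>t_0$, using two standard results on the analytic wavefront set ${\rm WF}_A$ [19].

- Let $\mathsf P\Psi=f$, where $\mathsf P$ has analytic coefficients and is of real principal type. Outside ${\rm WF}_A(f)$, the set ${\rm WF}_A(\Psi)$ is characteristic and invariant under the bicharacteristic flow.
- Integration over a compact analytic fiber retains only covectors whose fiber components vanish.

The Teukolsky operator is of this type on the spin-weighted bundle over the exterior, and its bicharacteristics are null geodesics. Every such geodesic reaches $t<0$, where the field vanishes. Each singularity must therefore come from the source. The source and the projecting harmonic are both analytic on the sphere. Hence $h$ can fail to be analytic at $t$ only if a null geodesic joins $(0,r_s)$ to $(t,r_o)$ with $p_\theta=p_\phi=0$ at both ends.

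Such a geodesic has nonzero energy, which we set to one. Let $b=a^2\sin^2\theta_s$, where $\theta_s$ is its initial angle. In Mino time, with $\theta$ continued through the poles,

$$\dot r^2=(r^2+a^2)^2-b\Delta\ge r^4,\qquad\ddot\theta=-a^2\sin\theta\cos\theta,\qquad\dot t=\frac{(r^2+a^2)^2}\Delta-a^2\sin^2\theta.$$

There is no radial turning point, and the trip lasts less than $\int_{r_+}^\infty dr/r^2<1$.

The function $y=\dot\theta$ obeys $\ddot y+a^2\cos(2\theta)\,y=0$. By Sturm comparison, its zeros are more than $\pi$ apart unless it vanishes identically. It vanishes at both ends of the trip, so $\theta$ is constant. Then

$$\frac{dt}{dr}=\frac{\sqrt{(r^2+a^2)^2-b\Delta}}\Delta\le\frac{dr_*}{dr},$$

and the geodesic arrives no later than $t_0$. This proves the claim.

Combining this with Sec. V, for each $t'>t_0$ there is a $\delta>0$ such that $h$ is holomorphic and $O(e^{\sigma\operatorname{Re}t})$ on

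$$\operatorname{Re}t\ge t',\qquad|\operatorname{Im}t|\le\delta. \tag{28}$$

### B. Euler weights

Define

$$\varphi(\eta)=d\log\frac{1-\eta}{q},\qquad(\mathsf Ef)(t)=\sum_{j<k}(1-q)^j\,[\eta^j]f(t+\varphi(\eta)),$$

where $[\eta^j]$ extracts a Taylor coefficient at $\eta=0$. Thus $\mathsf E$ expands $f$ about a late time. It then evaluates the truncated series at $\eta=1-q$, where $\varphi=0$.

The binomial series gives $\mathsf Ee^{-i\omega t}=\mathcal E(\omega)e^{-i\omega t}$. Hence $\mathsf Eh_N[Q]=h_N[w_N]$, and

$$h-h_N[w_N]=(h-\mathsf Eh)+\mathsf E(h-h_N[Q]). \tag{29}$$

Let $t\in[t_1,t_2]$ and choose $t'\in(t_0,t_1)$. For $|\eta|\le1-q/2$,

$$-d\log2\le\operatorname{Re}\varphi\le d\log(2/q),\qquad|\operatorname{Im}\varphi|\le\pi d/2.$$

For small $d$, the point $t+\varphi$ stays in the half strip (28). Cauchy's estimate, together with $(1-q)/(1-q/2)\le e^{-q/2}$, gives

$$|h-\mathsf Eh|\le C(2/q)^{1+\sigma d}e^{-qk/2}. \tag{30}$$

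For $|\eta|\le1/2$ we have $\operatorname{Re}\varphi\ge d\log(1/2q)$. Once this exceeds $T$, Eq. (27) applies, and Cauchy's estimate gives

$$|\mathsf E(h-h_N[Q])|\le C(2/q)^{\sigma d}\,\frac{(2C)^k}{k!}. \tag{31}$$

With the choices (10), $d\to0$, $d\log(1/2q)\to\infty$ and $qk=\sqrt k$. Both conditions hold for large $N$, and the sum of the two errors is $O(e^{-\sqrt k/3})$. This proves Eq. (11). The estimate (30) applied to $e^{-i\omega t}$, together with the bound on $1-Q$, also shows that $w_N\to1$ for each fixed mode.

For $a=0$, only $L=\ell$ contributes. In Sec. IV C we can then apply Cartan's theorem to the single factor $W(\omega,A_\ell)$, which gives $|F|\le e^{CN}$ on the arc. For large $T$, the factor $e^{-i\omega t}$ alone suppresses this arc and the radial segments beyond it. Equation (27) therefore holds without $Q$, with right side $Ce^{\sigma\operatorname{Re}t}e^{-N}$.

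Fix $d$ small, then fix $q$ with $d\log(1/2q)\ge T$, and take $k=N$. The two terms in Eq. (29) are $O(e^{-qN/2})$ and $O((2/e)^N)$. Since $q<1/2$, the first dominates. This completes the proof of the theorem. ∎

## VII. Conclusion

We have proved that the Kerr excitation factors and the branch cut reconstruct the exact impulse response at all times behind the direct wavefront. The result holds for every subextremal spin and includes the mixing between angular modes. It extends the numerical reconstruction of Ref. [3] to a convergent expansion with an error bound. It also reaches the prompt response, which lies before the thresholds of Refs. [5–7], without adding Matsubara modes or further cuts. Those thresholds limit the unweighted series, but the same poles and cut still yield the earlier signal.

The result has limits. The source and observer are at finite radii, and the constants are not claimed to be uniform in the multipole or in the extremal limit. The cut is essential, and we do not claim that it is small at early times. For $a\ne0$ we have not decided whether the unweighted sum over all spheroidal labels converges at late times. The exponent in Eq. (11) reflects the simple path used in Sec. IV B and is not a practical estimate of how many modes are needed. Before the start time the reconstruction also relies on cancellations between large terms, so it does not justify fitting a few free amplitudes to early data.
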